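# Dressing by Reflections for Grassmannian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brück, Du, Park and Terng proved that simple rational loops act on the submanifolds attached to the $G_{m,n}$- and $G^1_{m,n}$-systems by Ribaucour, Darboux and Bäcklund transformations. We give a simpler, self-contained proof. A simple loop with two poles is a product of two reflections. For one of them, the squared length and the covariant derivative of the normal vector contain the same factor $\lambda^2+s^2$. The new Lax connection can therefore be computed in three lines, with no poles to remove. Reflection in this vector also gives the Ribaucour property. One argument covers all signatures and all ambient space forms.

**Table of Contents**

1. Introduction
2. The Grassmannian systems
3. Submanifolds associated to the systems
4. Loop group action
5. Ribaucour transformations
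6. Darboux transformations
7. Bäcklund transformations
8. Solutions associated to submanifolds

## 1. Introduction

The transformations of Bäcklund, Darboux and Ribaucour were first found as constructions with tangent lines and spheres. Soliton theory later supplied a common source for them. When the Gauss–Codazzi equations have a Lax connection, rational loops act on the solutions, and the simplest loops often reproduce the classical constructions [TU]. Terng [Te1] attached such an equation to every symmetric space. Brück, Du, Park and Terng [BDPT] worked out the geometry for real Grassmannians. The purpose of this paper is to simplify the proof of their main theorem.

**• The theorem**

Precise statements are given in the sections indicated.

**1.1 Theorem ([BDPT]).** *For the $G_{m,n}$- and $G^1_{m,n}$-systems and their partial versions:*

1. *The dressing action of a simple element with two poles is given by an algebraic formula in one solution of a linear system* (Section 4).
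2. *This action is a Ribaucour transformation of flat $n$-submanifolds of $S^{m+n-1}$, of isometric immersions of $\mathbb R^n,S^n,H^n$ in $\mathbb R^{m+n},S^{m+n},H^{m+n}$ respectively, and of $n$-tuples in $\mathbb R^m$ of type $O(n)$ or $O(n-1,1)$* (Section 5).
3. *On isothermic pairs it is a Darboux transformation* (Section 6).
4. *For the $G_{n,n}$-system, a simple element with one pole acts on flat $n$-submanifolds of $S^{2n-1}$ by a Bäcklund transformation* (Section 7).

In the arXiv numbering of [BDPT], part 1 is Theorems 9.3, 9.8, 11.1 and 11.4. Part 2 is Theorems 10.3–10.6, 12.1 and 12.3. Part 3 is Theorem 13.1, and part 4 is Theorems 14.3 and 14.5. We use no result of that paper. Its other topics, such as permutability, special reductions and finite type solutions, are not treated.

**• Earlier proofs**

The proof in [BDPT] multiplies the frame by four elementary factors and checks that the double and simple poles of the product cancel. It then finds the new Lax connection from an expansion at $\lambda=\infty$. The Ribaucour property is treated afterwards, one class of submanifolds at a time. The loop group treatments in [Bu], [DoT1], [DoT2] and [Te2] also factor first and extract the geometry second. For $m=n$ the dressing formula is due to Zhou [Zh].

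Dajczer and Tojeiro [DT1], [DT2] construct Ribaucour transformations of constant curvature submanifolds without loop groups (see also [GT]). That route computes how the fundamental forms and the curvature change. It does not by itself identify the result with a dressing action.

**• The method**

A parallel null vector $w+\mathrm iz$ of the Lax connection $\theta_\lambda=\lambda a+\theta_0$ at $\lambda=-\mathrm is$ gives a vector $u=\lambda w+sz$ with
$$\langle u,u\rangle=(\lambda^2+s^2)\langle w,w\rangle,\qquad (d+\theta_\lambda)u=(\lambda^2+s^2)\,aw. \tag{1.1}$$
Reflecting the frame in $u$ changes the connection by a term that involves only $u$ and the quotient of these two expressions. So no pole appears. A second reflection, in $w$, restores the normal form of the connection.

The new solution and its geometry are thus obtained with no factorization theorem, residue or expansion at infinity. The factorization is needed only to identify the result as dressing, and it follows from the same common factor.

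**• What is borrowed**

The closest earlier work is that of Cieśliński and Biernacki [BC], [Ci], [CB]. For Spin-valued spectral problems they write the Darboux matrix using a Clifford vector, linear in $\lambda$, whose square vanishes at the special values of $\lambda$. In matrix terms this is the decomposition (4.4), which we do not claim as new.

The description of a Ribaucour transformation by a moving mirror is classical; see [DT2] and [BH]. Formula (5.1) is that of [DT2], and (3.3) is Sym's formula [Sy] as used in [BDPT]. Section 7 keeps the block computations of [BDPT]. Section 8 is a standard argument included for completeness.

What is new, to our knowledge, is the derivation of parts 1–3 of Theorem 1.1 from (1.1).

**• Organization of the paper**

Sections 2 and 3 set up the systems and their submanifolds. The core of the proof is Theorem 4.3. Sections 5–7 give the three geometric transformations. Section 8 shows that every submanifold of the kinds considered comes from a solution.

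## 2. The Grassmannian systems

In this section we write all the systems in one form.

Let $V_1=\mathbb R^m$ be Euclidean. Let $V_2=\mathbb R^p$ carry the form $z^tJz$, where $J=\operatorname{diag}(\epsilon_1,\dots,\epsilon_p)$ and $\epsilon_i=\pm1$. The form $\langle\ ,\ \rangle$ on the orthogonal sum $V=V_1\oplus V_2$ is extended complex bilinearly.

Fix $n\le\min(m,p)$ and a simply connected domain $\mathcal O\subset\mathbb R^n$ containing $0$. Let $\delta$ be the $m\times p$ matrix whose only non-zero entries are $\delta_{ii}=dx_i$, $i\le n$. For a smooth map $\xi$ from $\mathcal O$ to the real $m\times p$ matrices, put
$$a=\begin{pmatrix}0&-\delta J\\ \delta^t&0\end{pmatrix},\qquad v=\begin{pmatrix}0&\xi\\-J\xi^t&0\end{pmatrix},\qquad \theta_\lambda=\lambda a+[a,v].$$
These are skew for $\langle\ ,\ \rangle$. The form $a$ interchanges $V_1$ and $V_2$, and
$$\theta_0=\operatorname{diag}(\omega,\tau),\qquad \omega=\delta\xi^t-\xi\delta^t,\qquad \tau=\delta^t\xi-J\xi^t\delta J. \tag{2.1}$$
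The entries $\xi_{ii}$ with $i\le n$, and $\xi_{ij}$ with $i,j>n$, do not occur in $\theta_\lambda$. We write $\xi_*$ for $\xi$ with these entries replaced by zero.

**2.1 Definition.** A map $\xi=\xi_*$ is a *solution* if its *Lax connection* $\theta_\lambda$ is flat for every $\lambda$.

The systems of [BDPT] are the following cases.

| $V_2$ | System |
|---|---|
| $\mathbb R^n$ | $G_{m,n}$ |
| $\mathbb R^{n-1,1}$ | $G^1_{m,n-1}$ |
| $\mathbb R^{n+1}$ | partial $G_{m,n+1}$ |
| $\mathbb R^{n,1}$ | partial $G^1_{m,n}$ |

**2.2 Definition.** A *frame* of $\xi$ is a map $E(x,\lambda)\in O(V_{\mathbb C})$, holomorphic in $\lambda$, such that $E^{-1}dE=\theta_\lambda$ and
$$\overline{E(x,\bar\lambda)}=E(x,\lambda)=\sigma E(x,-\lambda)\sigma,\qquad \sigma=\operatorname{diag}(I_m,-I_p). \tag{2.2}$$
Here $\lambda$ ranges over an open set that contains $\mathbb R$ and is symmetric about both axes. The frame is *entire* if this set is $\mathbb C$.

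The initial condition $E(0,\lambda)=I$ gives an entire frame. By (2.2), every frame has
$$E(x,0)=\operatorname{diag}(A,B)\in O(V_1)\times O(V_2),\qquad A^{-1}dA=\omega,\quad B^{-1}dB=\tau.$$
Systems I and II of [BDPT] are the gauge equivalent systems with frames $E\operatorname{diag}(A^{-1},I)$ and $E\operatorname{diag}(I,B^{-1})$. The action on them is defined through $E$, so it suffices to transform $E$.

## 3. Submanifolds associated to the systems

In this section we read the submanifolds from a frame.

Call a map $X$ into a space form *adapted* to an orthonormal frame $(e_1,\dots,e_n;\nu_\alpha)$ along $X$ if
$$dX=\sum_i b_ie_i\,dx_i,\qquad d\nu_\alpha=\sum_i h_{\alpha i}e_i\,dx_i \tag{3.1}$$
for some functions $b_i,h_{\alpha i}$. A point is *regular* if all $b_i\ne0$ there. At regular points $X$ is an immersion, the $\nu_\alpha$ form a parallel normal frame, and the $e_i$ are principal directions. With the convention $II=\sum_\alpha\langle dX,d\nu_\alpha\rangle\nu_\alpha$, the fundamental forms are
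$$I=\sum_i b_i^2\,dx_i^2,\qquad II=\sum_{i,\alpha}b_ih_{\alpha i}\,dx_i^2\,\nu_\alpha. \tag{3.2}$$
The normal bundle is *non-degenerate* if the shape operators span a space of dimension $n$. Equivalently, the curvature normals $II(e_i,e_i)$ are linearly independent.

**3.1 Proposition.** *Write*
$$\Phi=E(x,1)\operatorname{diag}(A^{-1},I)=(\nu_1,\dots,\nu_m,e_1,\dots,e_p).$$
*Each map $X$ below satisfies (3.1) with $h_{\alpha i}=A_{\alpha i}$, and at regular points is as described.*

- *(a) If $V_2=\mathbb R^n$, then $X=\nu_1$ is a flat submanifold of $S^{m+n-1}$, with $b_i=A_{1i}$.*
- *(b) If $V_2=\mathbb R^{n+1}$ or $\mathbb R^{n,1}$, then $X=e_{n+1}$ is a local isometric immersion of $S^n$ in $S^{m+n}$ or of $H^n$ in $H^{m+n}$, with $b_i=\xi_{i,n+1}$.*
- *(c) If $V_2=\mathbb R^n$, then any $X$ with $dX=\sum b_ie_i\,dx_i$ is a local isometric immersion of $\mathbb R^n$ in $\mathbb R^{m+n}$.*

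*The normal bundle, taken in $\mathbb R^{m+n}$ in case (a), is flat and non-degenerate.*

PROOF. Equations (3.1) are read from the columns of
$$\Phi^{-1}d\Phi=\begin{pmatrix}0&-A\delta J\\ \delta^tA^t&\tau\end{pmatrix}.$$
Since $A$ is orthogonal, the curvature normals $b_i^{-1}\sum_\alpha A_{\alpha i}\nu_\alpha$ are non-zero and mutually orthogonal. This gives non-degeneracy. By the Gauss equation, $X$ has the constant curvature of the ambient space, which is $\mathbb R^{m+n}$ in (a) and (c). ∎

An *$n$-tuple of type $O(V_2)$*, where $p=n<m$, consists of $n$ maps into $\mathbb R^m$ adapted to one frame, whose coefficient vectors $b$ are the rows of a matrix in $O(V_2)$.

**3.2 Proposition.** *Let $p=n<m$, and define $\mathbf X$ by*
$$\partial_\lambda E\,E^{-1}\big|_{\lambda=0}=\begin{pmatrix}0&\mathbf X\\-J\mathbf X^t&0\end{pmatrix}. \tag{3.3}$$
*For constant $c\in V_2$, the map $\mathbf Xc$ is adapted to $A=(e_1,\dots,e_n,\nu_{n+1},\dots,\nu_m)$, with $b=-B^tJc$ and $h_{\alpha i}=\xi_{\alpha i}$. In particular, the columns of $\mathbf X$ form an $n$-tuple of type $O(V_2)$.*

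PROOF. The left side of (3.3) is skew, and by (2.2) it is real and block off-diagonal. From $d(\partial_\lambda E\,E^{-1})=EaE^{-1}$ we get $d\mathbf X=-A\delta B^tJ$. The equations for $d\nu_\alpha$ are the last $m-n$ columns of $dA=A\omega$. ∎

**3.3 Remark.** Statements about immersions, here and in [BDPT], must be read at regular points. For example, $\xi=0$ can give curves. Also, non-degeneracy forces codimension at least $n$. We therefore do not impose it on $n$-tuples, and in (a) we refer it to $\mathbb R^{m+n}$. Otherwise surfaces in $\mathbb R^3$ and flat $n$-submanifolds of $S^{2n-1}$, both treated in [BDPT], would be excluded.

## 4. Loop group action

In this section we prove part 1 of Theorem 1.1, for arbitrary $p$ and $J$.

Let $E$ be an entire frame. Let $g(\lambda)$ be a rational orthogonal loop satisfying (2.2), with $g(\infty)=I$. To *dress* $E$ by $g$ is to write $gE=\tilde E\tilde g$, where $\tilde E$ is an entire frame and $\tilde g(x,\cdot)$ is a loop of the same kind as $g$. By Liouville's theorem there is at most one such factorization. We construct it directly.

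For vectors $y,y'$ write
$$y^*=\langle y,\cdot\rangle,\qquad y\wedge y'=y\,y'^*-y'y^*,\qquad R_y=I-\frac{2yy^*}{\langle y,y\rangle},$$
the last for non-null $y$. If $C$ is orthogonal and $T$ is skew, then
$$CR_y=R_{Cy}C,\qquad [T,y\wedge y']=Ty\wedge y'+y\wedge Ty'.$$
Expanding both sides gives Rodrigues' formula
$$R_yR_{y'}=I+2\,\frac{\langle y,y'\rangle\,y\wedge y'+(y\wedge y')^2}{\langle y,y\rangle\langle y',y'\rangle}. \tag{4.1}$$

**4.1 Lemma.** *If $E^{-1}dE=\theta$ is skew and $y(x)$ is nowhere null, then*
$$(ER_y)^{-1}d(ER_y)=\theta+\frac{2}{\langle y,y\rangle}\;y\wedge(dy+\theta y).$$

PROOF. Neither side changes when $y$ is rescaled, so assume $\langle y,y\rangle=1$. Then $y'=dy+\theta y$ is orthogonal to $y$, and the left side equals
$$\theta+R_y\big(dR_y+[\theta,R_y]\big)=\theta-2R_y(y'y^*+y\,y'^*)=\theta+2\,y\wedge y'.\qquad∎$$

From now on $s\ne0$ is real, $\mu=\lambda^2+s^2$, and $E$ is a frame of $\xi$ that is defined at $\lambda=\pm\mathrm is$.

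**4.2 Lemma.** *For constant $W\in V_1$ and $Z\in V_2$ we have*
$$E(x,-\mathrm is)^{-1}(W+\mathrm iZ)=w+\mathrm iz$$
*with real $w(x)\in V_1$ and $z(x)\in V_2$. They satisfy $\langle w,w\rangle-\langle z,z\rangle=\langle W,W\rangle-\langle Z,Z\rangle$ and*
$$(d+\theta_0)w=-s\,az,\qquad (d+\theta_0)z=s\,aw. \tag{4.2}$$

PROOF. By (2.2), $E(x,-\mathrm is)$ commutes with $y\mapsto\sigma\bar y$, whose fixed set is $V_1+\mathrm iV_2$. It also preserves $\langle\ ,\ \rangle$. Equations (4.2) are the two components of $(d+\theta_0-\mathrm isa)(w+\mathrm iz)=0$. ∎

Now take $\langle W,W\rangle=\langle Z,Z\rangle=1$, and put
$$\rho=\langle w,w\rangle=\langle z,z\rangle,\qquad u=\lambda w+sz,\qquad u_0=\lambda W+sZ.$$
We work where $\rho\neq0$, which is where the formulas of [BDPT] are defined. If $J=I$ this is all of $\mathcal O$, because $w+\mathrm iz\ne0$.

The *simple element* with poles $\pm\mathrm is$, denoted $g_{s,\pi}$ or $q_{s,\pi}$ in [BDPT], is
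$$g=I+\frac{2s}{\mu}\big(\lambda\,W\wedge Z-sWW^*-sZZ^*\big). \tag{4.3}$$
Let $\tilde g$ be the same expression in $w/\sqrt\rho$ and $z/\sqrt\rho$. Both loops satisfy (2.2) and equal $I$ at infinity. Since $(W\wedge Z)^2=-WW^*-ZZ^*$, formula (4.1) gives
$$g=R_WR_{u_0},\qquad \tilde g=R_wR_u. \tag{4.4}$$

**4.3 Theorem.**

*(i) The map*
$$\tilde\xi=\xi-\frac{2s}{\rho}\,(wz^tJ)_*$$
*is a solution, and $E^\natural=E\tilde g^{-1}=ER_uR_w$ is a frame of it. At $\lambda=0$ this frame has blocks $\tilde A=AR_w$ and $\tilde B=BR_z$.*

*(ii) If $E$ is entire, so is the frame $\tilde E=gE\tilde g^{-1}$ of $\tilde\xi$. Hence $\tilde\xi$ is the result of dressing by $g$.*

PROOF. (i) We have $\langle u,u\rangle=\mu\rho$. By (4.2),
$$(d+\theta_\lambda)u=-\lambda s\,az+s^2aw+\lambda^2aw+\lambda s\,az=\mu\,aw.$$
This proves (1.1). Apply Lemma 4.1 first to $u$ and then to $w$. The connections $\theta'$ of $ER_u$ and $\theta''$ of $ER_uR_w$ satisfy
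$$\begin{aligned}
\theta'&=\theta_\lambda+\tfrac2\rho\,u\wedge aw,\\
dw+\theta'w&=-s\,az+\lambda\,aw-2\lambda\,aw=-au,\\
\theta''&=\theta_\lambda+\tfrac2\rho\,(u\wedge aw+au\wedge w)=\theta_\lambda+\big[a,\tfrac2\rho\,u\wedge w\big].
\end{aligned}$$
The middle line uses $\langle aw,w\rangle=0$ and $\langle u,w\rangle=\lambda\rho$. As $u\wedge w=-s\,w\wedge z$, we obtain
$$\theta''=\lambda a+\big[a,\;v-\tfrac{2s}\rho\,w\wedge z\big].$$
The upper right block of $w\wedge z$ is $wz^tJ$, so $\theta''$ is the Lax connection of $\tilde\xi$. It is flat because it equals $(E^\natural)^{-1}dE^\natural$. At $\lambda=0$ we have $R_u=R_z$, which gives $\tilde A$ and $\tilde B$.

(ii) By (4.4), $\tilde E=R_W\,(R_{u_0}R_{Eu})\,ER_w$. At $\lambda=-\mathrm is$ we have $u=-\mathrm is(w+\mathrm iz)$, so $Eu=u_0$. By conjugation the same holds at $\lambda=\mathrm is$. Thus $Eu=u_0+\mu y$ with $y$ entire, and (4.1) becomes
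$$R_{u_0}R_{Eu}=I+\tfrac2\rho\Big(\big(1+\langle u_0,y\rangle\big)\,u_0\wedge y+(u_0\wedge y)^2\Big).$$
This is entire. ∎

The proof of (i) uses only (4.2) and $\langle w,w\rangle=\langle z,z\rangle$. So $\tilde\xi$ can also be found by solving the compatible linear system (4.2) with unit initial vectors.

## 5. Ribaucour transformations

In this section we prove part 2 of Theorem 1.1.

**5.1 Definition ([DT2], [BDPT]).** A *Ribaucour transformation* is an isomorphism of normal bundles, covering a diffeomorphism $X(x)\mapsto\tilde X(x)$, with two properties. First, parallel normal fields correspond, and so do principal directions. Second, the geodesics leaving $X(x)$ and $\tilde X(x)$ in corresponding normal or principal directions meet at a point equidistant from both.

The principal directions meant here are those of the line of curvature coordinates. In Euclidean and hyperbolic space the meeting point is allowed to be an ideal point of the projective model. This convention is needed in [BDPT] too: in Euclidean codimension at least two, some pair of corresponding normal lines is parallel.

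**5.2 Lemma.** *Let $X$ and $\tilde X$ be adapted to frames that differ by $R_\eta$, where $\eta(x)$ is space-like. In Euclidean space assume that $\tilde X-X$ is a multiple of $\eta$. In the sphere or hyperbolic space assume that $\tilde X=R_\eta X$. Then, where both maps are regular, $\nu_\alpha\mapsto\tilde\nu_\alpha$ is a Ribaucour transformation.*

PROOF. The first property follows from (3.1). For the second, take as mirror the hyperplane normal to $\eta$ through $(X+\tilde X)/2$. Reflection in it is an isometry of the space form, and carries $X(x)$ and its frame to $\tilde X(x)$ and its frame. Corresponding geodesics are therefore mirror images. They meet on the mirror, whose points are equidistant from $X(x)$ and $\tilde X(x)$. ∎

Explicitly, if $\tilde X-X=t\eta$, $\tilde e=R_\eta e$ and $\langle e,\eta\rangle\ne0$, then
$$X+re=\tilde X+r\tilde e,\qquad r=\frac{t\langle\eta,\eta\rangle}{2\langle e,\eta\rangle}.$$

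**5.3 Theorem.** *Let $\Phi$ and $\tilde\Phi$ be obtained from $E$ and $E^\natural$ as in Proposition 3.1, and put $\eta=E(x,1)(w+sz)$. Then $\tilde\Phi=R_\eta\Phi$, and the following hold.*

*(i) In cases (a) and (b), the submanifold $\tilde X$ given by $\tilde\Phi$ is a Ribaucour transform of $X$.*

*(ii) In case (c), there is a function $\varphi$ with $d\varphi=s\sum b_iz_i\,dx_i$. For any such $\varphi$, the map*
$$\tilde X=X-2\varphi\,\frac{\eta}{\langle\eta,\eta\rangle} \tag{5.1}$$
*is adapted to $\tilde\Phi$, with $\tilde b_i=b_i-2\varphi w_i/\rho$, and is a Ribaucour transform of $X$.*

*In each case $\tilde X$ is a submanifold of the same kind as $X$, with solution $\tilde\xi$.*

PROOF. Since $\tilde A^{-1}=R_wA^{-1}$, the two factors $R_w$ cancel. At $\lambda=1$,
$$\tilde\Phi=ER_u\operatorname{diag}(A^{-1},I)=R_{Eu}\Phi=R_\eta\Phi.$$
Also $\langle\eta,\eta\rangle=(1+s^2)\rho>0$. In cases (a) and (b), $X$ is a column of $\Phi$, so Lemma 5.2 gives (i).

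For (ii), equation (1.1) gives $d\eta=(1+s^2)\sum w_ie_i\,dx_i$. Hence $\langle\eta_{x_i},X_{x_j}\rangle=0$ for $i\ne j$. So the form $\langle\eta,dX\rangle=s\sum b_iz_i\,dx_i$ is closed, and $\varphi$ exists. The differential of $\eta/\langle\eta,\eta\rangle$ is $R_\eta\,d\eta/\langle\eta,\eta\rangle$. Therefore
$$d\tilde X=R_\eta\Big(dX-\frac{2\varphi\,d\eta}{\langle\eta,\eta\rangle}\Big)=\sum_i\Big(b_i-\frac{2\varphi w_i}{\rho}\Big)\tilde e_i\,dx_i,$$
and Lemma 5.2 applies again. The last assertion is Proposition 3.1 for the frame $E^\natural$. ∎

Formula (5.1) agrees with the one used in the proof of Theorem 10.4 of [BDPT]. A factor $1/s$ is missing from the statement there.

**5.4 Theorem.** *The $n$-tuples $\mathbf X$ and $\tilde{\mathbf X}$ of the frames $E$ and $E^\natural$ are related by*
$$\tilde{\mathbf X}=\mathbf X+\frac{2}{s\rho}\,Aw\,(Bz)^tJ. \tag{5.2}$$
*For every constant $c\in V_2$, the map $\tilde{\mathbf X}c$ is a Ribaucour transform of $\mathbf Xc$. In particular this holds for each member of the $n$-tuple.*

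PROOF. By (4.3), $\tilde g^{-1}\partial_\lambda\tilde g=-\frac{2}{s\rho}\,w\wedge z$ at $\lambda=0$. So replacing $E$ by $E\tilde g^{-1}$ adds $\frac2{s\rho}\,Aw\wedge Bz$ to (3.3). This is (5.2). Put $\eta=Aw$. Then $\tilde A=AR_w=R_\eta A$, and $\tilde{\mathbf X}c-\mathbf Xc$ is a multiple of $\eta$. Apply Proposition 3.2 and Lemma 5.2. ∎

## 6. Darboux transformations

In this section $n=2$ and $V_2=\mathbb R^{1,1}$. An adapted surface is *isothermic* if $b_1^2=b_2^2\ne0$. A conformal Ribaucour transformation is a *Darboux transformation*. The *isothermic pair* of a frame is
$$Y_1=\mathbf X\,(1,-1)^t,\qquad Y_2=\mathbf X\,(1,1)^t.$$

**6.1 Theorem.** *Let $(Y_1,Y_2)$ and $(\tilde Y_1,\tilde Y_2)$ be the pairs of $E$ and $E^\natural$. All four surfaces are isothermic, and $Y_k\mapsto\tilde Y_k$ is a Darboux transformation for $k=1,2$.*

PROOF. If $c$ is a non-zero null vector, so are $b=-B^tJc$ and $\tilde b=-\tilde B^tJc$. Hence $\mathbf Xc$ and $\tilde{\mathbf X}c$ are both isothermic in the coordinates $x$. The Ribaucour transformation of Theorem 5.4 is therefore conformal. ∎

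The explicit formulas of [BDPT] follow by substitution. Suppose
$$B=\begin{pmatrix}\cosh q&\sinh q\\ \sinh q&\cosh q\end{pmatrix},\qquad z=\pm\sqrt\rho\begin{pmatrix}\cosh\gamma\\-\sinh\gamma\end{pmatrix},\qquad \tilde q=2\gamma-q.$$
Then (5.2) and $\tilde B=BR_z$ give
$$\tilde Y_1=Y_1+\frac{2e^{q}(z_1+z_2)}{s\rho}Aw,\qquad \tilde Y_2=Y_2+\frac{2e^{-q}(z_1-z_2)}{s\rho}Aw,$$
$$\tilde B=\begin{pmatrix}-\cosh\tilde q&-\sinh\tilde q\\ \sinh\tilde q&\cosh\tilde q\end{pmatrix}.$$
The fundamental forms are (3.2) with $h_{\alpha i}=\tilde\xi_{\alpha i}$, where $b=e^{-\tilde q}(1,-1)^t$ for $\tilde Y_1$ and $b=e^{\tilde q}(1,1)^t$ for $\tilde Y_2$.

## 7. Bäcklund transformations

In this section $m=n=p$ and $J=I$. For $\beta\in O(n)$, the simple element with one pole is
$$k_\beta=\frac{Q_\beta}{\lambda-\mathrm is},\qquad Q_\beta=\begin{pmatrix}s\beta&\lambda I\\-\lambda I&s\beta^t\end{pmatrix}.$$
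The matrix $Q_\beta$ satisfies (2.2), and $Q_\beta Q_\beta^t=\mu I$.

Apply Lemma 4.2 to the columns of $W=I$ and $Z=-\beta$, and to their linear combinations. This gives real $n\times n$ matrices $w,z$ with
$$\binom{w}{\mathrm iz}=E(x,-\mathrm is)^{-1}\binom{I}{-\mathrm i\beta},\qquad w^tw=z^tz. \tag{7.1}$$
So $w$ and $z$ have the same kernel, and it is zero because the left side has rank $n$. Hence
$$\tilde\beta=-zw^{-1}=-(z^t)^{-1}w^t$$
is defined and orthogonal on all of $\mathcal O$. If $E(x,-\mathrm is)=\begin{pmatrix}E_1&E_2\\E_3&E_4\end{pmatrix}$, then $E^{-1}=E^t$ turns the last expression into $(\mathrm iE_4-\beta E_2)^{-1}(\mathrm i\beta E_1+E_3)$, the formula of [BDPT].

**7.1 Theorem.** *The map $\tilde\beta$ satisfies*
$$d\tilde\beta=\tilde\beta\omega-\tau\tilde\beta-s\delta+s\tilde\beta\delta\tilde\beta. \tag{7.2}$$
*The map $\tilde\xi=\xi^t+s\tilde\beta_*$ is a solution with frame $\tilde E=k_\beta Ek_{\tilde\beta}^{-1}$. This frame is entire if $E$ is.*

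PROOF. Equations (4.2) read $dw=-\omega w+s\delta z$ and $dz=-\tau z+s\delta w$. Differentiating $-zw^{-1}$ gives (7.2).

By (2.1), the Lax connection $\tilde\theta_\lambda$ of $\tilde\xi$ has blocks
$$\tilde\omega=\tau+s(\delta\tilde\beta^t-\tilde\beta\delta),\qquad \tilde\tau=\omega+s(\delta\tilde\beta-\tilde\beta^t\delta).$$
Block multiplication, followed by (7.2) and its transpose, gives
$$Q_{\tilde\beta}\theta_\lambda-\tilde\theta_\lambda Q_{\tilde\beta}=s\operatorname{diag}\big(\tilde\beta\omega-\tilde\omega\tilde\beta,\ \tilde\beta^t\tau-\tilde\tau\tilde\beta^t\big)=dQ_{\tilde\beta}.$$
This says that $\tilde E=\mu^{-1}Q_\beta EQ_{\tilde\beta}^t$ has connection $\tilde\theta_\lambda$. It is orthogonal and satisfies (2.2).

Let $L_\beta$ be the column space of $\binom{I}{-\mathrm i\beta}$, which is isotropic. At $\lambda=-\mathrm is$ the image of $Q_\beta^t$ is $L_\beta$, and $EL_{\tilde\beta}=L_\beta$ by (7.1). So $Q_\beta EQ^t_{\tilde\beta}$ vanishes there, and by conjugation also at $\mathrm is$. Hence $\tilde E$ is holomorphic at both points. ∎

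Following [Ten], a map between $n$-submanifolds of $S^{2n-1}$ is a *Bäcklund transformation with angle $\vartheta$* if they have orthonormal frames $\Psi,\tilde\Psi$ with
$$\tilde\Psi=\Psi\begin{pmatrix}\cos\vartheta\,I&-\sin\vartheta\,I\\ \sin\vartheta\,I&\cos\vartheta\,I\end{pmatrix}. \tag{7.3}$$
The columns of each frame are the position vector, a parallel normal frame and a tangent frame, in that order.

Choose $\sqrt\mu$ near the real axis so that it equals $s$ at $\lambda=0$. Then $E^\flat=EQ_{\tilde\beta}^t/\sqrt\mu$ is a frame of $\tilde\xi$, since it differs from $\tilde E$ by a left factor independent of $x$.

**7.2 Theorem.** *The flat submanifolds of $S^{2n-1}$ obtained from $E$ and $E^\flat$ by Proposition 3.1(a) are related by a Bäcklund transformation with angle $\arctan(1/s)$.*

PROOF. Here $\tilde A=A\tilde\beta^t$. So at $\lambda=1$,
$$\tilde\Phi\operatorname{diag}(I,A^t)=\frac{E}{\sqrt\mu}\begin{pmatrix}sA^t&-A^t\\ \tilde\beta A^t&s\tilde\beta A^t\end{pmatrix}=\Phi\operatorname{diag}(I,\tilde\beta A^t)\,\frac1{\sqrt\mu}\begin{pmatrix}sI&-I\\ I&sI\end{pmatrix}.$$
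The two block diagonal factors change only the tangent frames. This is (7.3). ∎

This completes the proof of Theorem 1.1.

## 8. Solutions associated to submanifolds

The theorems above start from a solution and a frame. In this section we show that one may start from the submanifold instead. The argument is standard (cf. [M], [Te1], [DoT1]). Here $\wedge$ denotes the exterior product of forms.

**8.1 Proposition.** *Locally and up to an ambient isometry:*

*(i) every isometric immersion of an open subset of $\mathbb R^n$, $S^n$ or $H^n$ in the $(m+n)$-dimensional space form of the same curvature, with flat non-degenerate normal bundle, arises from Proposition 3.1;*

*(ii) every $n$-tuple of type $O(V_2)$ arises from Proposition 3.2.*

PROOF. In case (i) the shape operators commute, so they have a common orthonormal eigenframe $e_i$. The curvature normals are independent, so the $e_i$ can be chosen smooth. By the Gauss equation the curvature normals are orthogonal. Normalize them and extend to an orthonormal normal frame $f_1,\dots,f_m$. Let $M=(f_1,\dots,f_m,e_1,\dots,e_n)$, with $X$ appended if the curvature is not zero. Then
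$$M^{-1}dM=\begin{pmatrix}\omega&-\delta J\\ \delta^t&\tau\end{pmatrix},$$
where the only non-zero entries of $\delta$ are the $\delta_{ii}$, $i\le n$. These are non-zero multiples of the coframe dual to the $e_i$. Flatness gives $d\delta^t+\delta^t\wedge\omega+\tau\wedge\delta^t=0$, whose diagonal entries say $d\delta_{ii}=0$. So $\delta_{ii}=dx_i$ for local coordinates $x$, and
$$\delta^t\wedge\omega+\tau\wedge\delta^t=0. \tag{8.1}$$

In case (ii), write $d\mathbf X=-A\delta B^tJ$, with $A$ the common frame and $B\in O(V_2)$. Put $\omega=A^{-1}dA$ and $\tau=B^{-1}dB$. Then $d(d\mathbf X)=0$ is again (8.1).

For $i,j\le n<\alpha$, equation (8.1) says $dx_i\wedge\omega_{ij}=dx_j\wedge\tau_{ij}$ and $dx_i\wedge\omega_{i\alpha}=0$. Together with skewness, this forces
$$\omega_{ij}=\xi_{ji}\,dx_i-\xi_{ij}\,dx_j,\qquad \tau_{ij}=\xi_{ij}\,dx_i-\epsilon_i\epsilon_j\xi_{ji}\,dx_j,\qquad \omega_{i\alpha}=\xi_{\alpha i}\,dx_i$$
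for suitable functions $\xi_{ij},\xi_{\alpha i}$. If $X$ was appended, then $\tau_{i,n+1}=\langle e_i,dX\rangle$ has the form $\xi_{i,n+1}\,dx_i$.

The block $(\omega_{\alpha\alpha'})_{\alpha,\alpha'>n}$ is zero in case (ii). In case (i) its curvature is $-\sum_i\omega_{\alpha i}\wedge\omega_{i\alpha'}=0$, so we can choose $f_{n+1},\dots,f_m$ to make it zero. Now (2.1) holds.

Thus $\theta_1$ is flat in case (i), and $\theta_0$ is flat in case (ii). The curvature of $\theta_\lambda$ does not depend on $\lambda$, by $da=0$, $a\wedge a=0$ and (8.1). So $\xi$ is a solution.

In case (i), the frame with $E(0,\lambda)=I$ has $E(x,1)=M(0)^{-1}M(x)$. This gives 3.1(b) or (c). If a flat $X$ lies in the unit sphere, then $X$ is a parallel unit normal field. It becomes $\nu_1$ after $E$ is multiplied on the left by a suitable constant element of $O(V_1)$, which gives 3.1(a). In case (ii), the frame with $E(0,\lambda)=\operatorname{diag}(A(0),B(0))$ recovers $\mathbf X$ up to translation of each column. ∎
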